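\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\oml}{\omega_1}
\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\cardd}{\mathfrak{d}}
\newcommand{\bn}{\beta\mathbb{N}}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\arhan}{Arhangel${}^\prime$ski\u\i}

\title{Forbidden factors of homogeneous compacta}
\author{Claude}
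\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a continuum $K$, is there a compactum $Y$ such that $K\times Y$
is homogeneous? We answer this question completely for four classes of
continua, with no restriction on $Y$. If $K$ is a nondegenerate F-space,
there is no such $Y$. If $K$ is linearly ordered, there is one exactly when
$K$ is metrizable. If $K$ is a one-dimensional Peano continuum, there is one
exactly when $K$ is a local dendrite or the Menger curve. If $K$ is a planar
Peano continuum, there is one exactly when $K$ is an ANR. For example, no
homogeneous compactum has the Sierpi\'nski carpet as a factor.

We also show that the long segment is not an open image of a homogeneous
compactum, and we prove in ZFC that a product of compact $\bn$-spaces
with an infinite factor is never homogeneous.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

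A space is \emph{homogeneous} if its autohomeomorphisms act transitively on it.
By a \emph{compactum} we mean a nonempty compact Hausdorff space, and by a
\emph{continuum} a connected compactum; neither is assumed to be metrizable.
Van Douwen's Problem asks for a homogeneous compactum with more than $\cardc$
pairwise disjoint nonempty open sets. A stronger form asks whether every
compactum is a continuous image of a homogeneous one;
see~\cite{kunenlhc,survey}. Behind both is a shortage of ways to make a given
compactum homogeneous.

One way that often works is to multiply by another compactum. Call $K$ a
\emph{factor} of $X$ if $X$ is homeomorphic to $K\times Y$ for some $Y$.
The unit interval is a factor of the Hilbert cube $Q$, which is
homogeneous~\cite{keller}. Every first countable zero-dimensional compactum has
a homogeneous countable power (Motorov; see~\cite{dowpearl}). If compactness is
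dropped, then every nonempty space is a factor of a homogeneous
space~\cite{uspenskii}. This paper is about the continua that are factors of
homogeneous compacta.

The classical negative results are of two kinds. Motorov showed that the
$\sin(1/x)$ curve is not even a retract of a homogeneous compactum, and
\arhan\ developed the argument into a general method~\cite{arhancell,survey}.
That method cannot exclude a space that is such a retract, as every
one-dimensional Peano continuum is. Results of the second kind restrict all
the factors at once. Kunen~\cite{kunenlhc} proved that a product of infinite
compact F-spaces is not homogeneous, even if certain other factors, such as
those of character less than $\cardc$, are added. \arhan\ proved that in a
homogeneous product of linearly ordered compacta, every factor is first
countable (see~\cite{arhanpowers} and~\cite[Section 2]{rect}).

Milovich~\cite{rect} found further obstructions to homogeneity in the cofinal
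types of local bases. These cannot survive multiplication by an arbitrary
compactum: for every $K$ and all large $\kappa$, the local bases of
$K\times 2^\kappa$ all have the same cofinal type (see~\cite{pin}).
For continua, we will find obstructions that do survive.

\begin{maintheorem}
Let $K$ be a nondegenerate continuum.
\begin{enumerate}
\item If $K$ is an F-space, then $K$ is not a factor of a homogeneous compactum.
\item If $K$ is linearly ordered, then $K$ is a factor of a homogeneous
compactum if and only if $K$ is homeomorphic to $[0,1]$.
\item If $K$ is a one-dimensional Peano continuum, then $K$ is a factor of a
homogeneous compactum if and only if $K$ is a local dendrite or the Menger curve.
\item If $K$ is a planar Peano continuum, then $K$ is a factor of a
homogeneous compactum if and only if $K$ is an ANR.
\end{enumerate}
\end{maintheorem}

Thus, in each of these classes, if any compactum $Y$ makes $K\times Y$
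homogeneous, then $Q$ does. For connected $K$, parts (1) and (2) remove all
restrictions on the other factors from the theorems of Kunen and \arhan,
and (2) improves first countability to metrizability.

In Section~\ref{walls}, we consider all product projections of a compactum $X$
onto $K$ at once. If $X$ is homogeneous, then these projections send each point
of $X$ everywhere in $K$. We give two ways to construct a point for which this
fails. In Section~\ref{fspaces}, we combine one of them with a theorem of
Farah~\cite{farah} to prove (1). We also remove the set-theoretic hypothesis
from a theorem of Groznova and Sipacheva~\cite{grozsip} about products of
$\bn$-spaces.

Section~\ref{ordered} proves (2). The main step is a rigidity theorem for
pairs of projections onto an ordered continuum without metrizable intervals.
That section also shows that not every compactum is an open image of a
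homogeneous compactum. In Section~\ref{wild}, we prove that an $n$-dimensional
continuum with arbitrarily small essential $n$-spheres near even one point is a
factor of a homogeneous compactum only if it is already homogeneous.
Parts (3) and (4) follow.

Our methods rely on connectedness and do not decide which zero-dimensional
compacta are factors of homogeneous compacta. They also fall short of the
connected form of the continuous image problem, which we leave open as
Question~\ref{imagequestion}.

\section{Projections and walls}\label{walls}

\begin{definition} Given compacta $X$ and $K$,
\begin{itemize}
\item a \emph{projection} of $X$ onto $K$ is a map $\pi\colon X\to K$ for which
there is a map $\zeta\colon X\to Z$ such that
$(\pi,\zeta)\colon X\to K\times Z$ is a homeomorphism
(we always regard one such $\zeta$ as having been chosen);
\item for $x\in X$ and $k\in K$, $\pi_kx$ is the point $y$ with $\pi(y)=k$ and
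$\zeta(y)=\zeta(x)$;
\item the \emph{$\pi$-slice} through $x$ is $\{\pi_kx:k\in K\}$;
\item projections $\pi$ and $\rho$ are \emph{equivalent} if
$\pi=\varphi\circ\rho$ for some autohomeomorphism $\varphi$ of $K$.
\end{itemize}
\end{definition}

The map $(k,x)\mapsto\pi_kx$ is continuous. If $\pi$ is a projection and $h$ is
an autohomeomorphism of $X$, then $\pi\circ h$ is also a projection.

\begin{lemma}\label{components}
If $K$ is a factor of a homogeneous compactum, then every component of $K$ is a
factor of a homogeneous continuum.
\end{lemma}
\begin{proof}
Suppose $K\times Y$ is homogeneous, and let $C$ and $D$ be components of $K$ and
$Y$. Then $C\times D$ is a component of $K\times Y$, so it is preserved by every
autohomeomorphism that sends one of its points to another.
\end{proof}

The next lemma is a variant of Motorov's minimality argument. We think of the
sets $f^{-1}[S]$ in it as walls. The hypothesis says that a point can be moved
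onto one more wall without leaving the walls it is already on.

\begin{lemma}\label{walllemma}
Let $X$ and $K$ be compacta, let $S\subseteq K$ be closed, and let
$k\in K\setminus S$. Let $\mcG$ be a nonempty set of continuous surjections from
$X$ to $K$ that is closed under composition with autohomeomorphisms of $X$.
Suppose that whenever $x\in X$, $g\in\mcG$, $g(x)=k$, and $\mcF$ is a finite
subset of $\{f\in\mcG:f(x)\in S\}$, there is $x'\in X$ such that $f(x')\in S$
for all $f\in\mcF\cup\{g\}$. Then $X$ is not homogeneous.
\end{lemma}
\begin{proof}
Choose a maximal $\mcM\subseteq\mcG$ such that $\{f^{-1}[S]:f\in\mcM\}$ has the
finite intersection property. By compactness, there is $x\in X$ with $f(x)\in S$
for all $f\in\mcM$. If $X$ is homogeneous, then $g(x)=k$ for some $g\in\mcG$.
By the hypothesis and maximality, $g\in\mcM$. Hence $k\in S$, a contradiction.
\end{proof}

\begin{definition}
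A nondegenerate continuum $K$ is \emph{prime} if, whenever $\pi$ and $\rho$ are
projections of a continuum onto $K$, either they are equivalent or $\pi$ is
constant on every $\rho$-slice.
\end{definition}

\begin{lemma}\label{primetest}
A nondegenerate continuum $K$ is prime if it satisfies one of the following.
\begin{enumerate}
\item Whenever $\pi,\rho$ are projections of a continuum onto $K$ and $\pi$ is
nonconstant on some $\rho$-slice, $\pi$ is constant on the fibers of $\rho$.
\item Whenever $\pi,\rho$ are projections of a continuum onto $K$ and $\pi$ is
nonconstant on some $\rho$-slice, $\rho$ is constant on the fibers of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\pi$ is nonconstant on some $\rho$-slice. In case (1), we have
$\pi=\varphi\circ\rho$ for some $\varphi$, so $\rho$ is injective on
$\pi$-slices. In case (2), we have $\rho=\psi\circ\pi$ for some $\psi$, so
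$\rho$ maps each $\pi$-slice onto $K$. In both cases, we may apply the
hypothesis again with $\pi$ and $\rho$ exchanged. Therefore,
$\pi=\varphi\circ\rho$ and $\rho=\psi\circ\pi$ both hold. The maps $\varphi$ and
$\psi$ are continuous, as we see by restricting to slices, and they are mutually
inverse because $\pi$ and $\rho$ are onto.
\end{proof}

\begin{theorem}\label{primefactor}
If a prime continuum $K$ is a factor of a homogeneous compactum, then $K$ is
homogeneous.
\end{theorem}
\begin{proof}
By Lemma~\ref{components}, $K$ is a factor of a homogeneous continuum $X$.
Let $\mcR$ contain exactly one member of each equivalence class of projections
of $X$ onto $K$. Fix $p,q\in K$. For $\rho\in\mcR$, replacing $x$ with $\rho_px$
makes $\rho$ take the value $p$ and, since $K$ is prime, changes the value of no
other member of $\mcR$. Hence, $\{\rho^{-1}\{p\}:\rho\in\mcR\}$ has the finite
intersection property. Choose $x$ in its intersection. By homogeneity, some
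projection $\pi$ satisfies $\pi(x)=q$. Write $\pi=\varphi\circ\rho$ where
$\rho\in\mcR$ and $\varphi$ is an autohomeomorphism of $K$. Then $\varphi(p)=q$.
\end{proof}

\section{F-spaces}\label{fspaces}

\begin{definition}
A compactum is a \emph{$\bn$-space} if the closure of each countably infinite
discrete subspace $D$ is the Stone-\v Cech compactification of $D$.
\end{definition}

Every compact F-space is a $\bn$-space, and so is every nonempty closed subspace
of a $\bn$-space. We will use Farah's solution~\cite{farah} of a conjecture of
Van Douwen.

\begin{theorem}[Farah]\label{farahthm}
If $f$ is a continuous map from a product of compacta to a $\bn$-space, then
the product is covered by finitely many clopen rectangles, on each of which $f$
depends on at most one coordinate.
\end{theorem}

(The version for powers of a single compactum implies the version above, because
$\prod_{i\in I}X_i$ is a retract of $X^I$ when $X$ is a one-point
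compactification of $\bigoplus_{i\in I}X_i$.)

Given a free ultrafilter $p$ on $\om$, say that a point $x$ of a $\bn$-space has
\emph{type} $p$ if there is a countable discrete $D$ such that
$x\in\closure{D}\setminus D$ and the ultrafilter
$\{E\subseteq D:x\in\closure{E}\}$ is isomorphic to $p$. Restricting an
ultrafilter to one of its members does not change its isomorphism class, so
types are preserved by homeomorphisms between neighborhoods. In an infinite
$\bn$-space, every $p$ is a type of some point.

By~\cite{kunenok}, there are nonisomorphic weak P-points $p$ and $q$ in
$\beta\om\setminus\om$. Fix such a pair. The next lemma is a standard argument
of Frol\'\i k and Kunen; see~\cite{kunenlhc} and~\cite{rezn}.

\begin{lemma}\label{twotypes}
No point of a $\bn$-space has both type $p$ and type $q$. Hence, no infinite
$\bn$-space is homogeneous.
\end{lemma}
\begin{proof}
Suppose $D$ and $E$ witness that $x$ has these two types. The set
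$(D\setminus\closure{E})\cup(E\setminus\closure{D})$ is countable and discrete,
so its two parts have disjoint closures. By symmetry, we may assume $x$ is not
in the closure of $D\setminus\closure{E}$. Since $x$ is a weak P-point of
$\closure{E}\setminus E$, it is not in the closure of
$D\cap(\closure{E}\setminus E)$ either. Therefore, $x\in\closure{D\cap E}$,
which implies that $p$ and $q$ are isomorphic.
\end{proof}

\begin{theorem}\label{fspacefactor}
If a $\bn$-space is a factor of a homogeneous compactum, then it is
zero-dimensional.
\end{theorem}
\begin{proof}
Otherwise, it has a nondegenerate component $K$. This $K$ is a $\bn$-space and,
by Lemma~\ref{components}, a factor of a homogeneous continuum. Let $\pi$ and
$\rho$ be projections of a continuum onto $K$, and use $\rho$ to write that
continuum as $K\times Z$. The only nonempty clopen subset of $K\times Z$ is the
whole space, so, by Theorem~\ref{farahthm}, $\pi$ depends on at most one of the
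two coordinates. By Lemma~\ref{primetest}, $K$ is prime. By
Theorem~\ref{primefactor}, $K$ is homogeneous, contrary to Lemma~\ref{twotypes}.
\end{proof}

This proves part (1) of the Main Theorem.

\begin{example}
The Stone-\v Cech remainder of $[0,\infty)$ is a connected F-space, so its
product with a compactum is never homogeneous.
\end{example}

Groznova and Sipacheva~\cite{grozsip} extended Kunen's theorem from F-spaces to
$\bn$-spaces, assuming that there is a discrete ultrafilter on $\om$
(as there is if $\cardd=\cardc$). Farah's theorem makes the assumption
unnecessary.

\begin{theorem}\label{bnproduct}
If $X=\prod_{i\in I}K_i$ is a product of $\bn$-spaces and some $K_i$ is
infinite, then $X$ is not homogeneous.
\end{theorem}
\begin{proof}
Choose $x\in X$ and $i\in I$ such that $x(i)$ has type $p$. By
Lemma~\ref{twotypes}, we can choose $y\in X$ such that no coordinate of $y$ has
type $p$. Suppose $h$ is an autohomeomorphism of $X$ and $h(y)=x$. By
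Theorem~\ref{farahthm}, there are $j\in I$ and a continuous $\varphi$ such that
$h(u)(i)=\varphi(u(j))$ for all $u$ near $y$. Likewise, there are $l\in I$ and a
continuous $\psi$ such that $h^{-1}(v)(j)=\psi(v(l))$ for all $v$ near $x$.

Thus, $v(i)=\varphi(\psi(v(l)))$ for all $v$ near $x$. Since $x(i)$ is not
isolated, $l=i$, and $\varphi\circ\psi$ is the identity near $x(i)$.
It follows that $u(j)=\psi(\varphi(u(j)))$ for all $u$ near $y$. So, $\psi$
restricts to a homeomorphism from a neighborhood of $x(i)$ to a neighborhood of
$y(j)$ that sends $x(i)$ to $y(j)$. Hence, $y(j)$ has type $p$, a contradiction.
\end{proof}

\section{Ordered continua}\label{ordered}

An \emph{ordered continuum} is a continuum whose topology is induced by a linear
order. We first treat those without nondegenerate metrizable intervals. Here
there is no analog of Theorem~\ref{farahthm}, because $\min$ and $\max$ depend
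on two coordinates. However, such a continuum has a metrizable quotient in which
densely many levels cannot be crossed ``diagonally,'' and this will be enough.
The use of gaps in countable subsets of an ordered space to obstruct product
structure goes back to Treybig~\cite{treybig}.

\begin{theorem}\label{orderedprime}
If $J$ is a nondegenerate ordered continuum with no nondegenerate metrizable
interval, then $J$ is prime.
\end{theorem}
\begin{proof}
Let $\pi$ and $\rho$ be projections of a continuum $X$ onto $J$, and suppose
$\pi$ is nonconstant on some $\rho$-slice. By Lemma~\ref{primetest}, it suffices
to show that $\rho$ is constant on the fibers of $\pi$.

\smallskip\noindent\emph{Passing to a metrizable quotient.}
Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$
that contains $J$, $X$, and the two product decompositions. For each compactum
$P\in M$, let $P_M$ be the quotient of $P$ that identifies two points if no
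continuous real-valued function in $M$ separates them. We use the following
standard facts (see~\cite{bandlow}). The space $P_M$ is a metrizable compactum,
distinct points of $P\cap M$ have distinct images in it, and
$(P\times P')_M=P_M\times P'_M$. Every continuous map $g\in M$ between compacta
induces a continuous map $g_M$ between their quotients. In particular, $\pi$ and
$\rho$ induce projections of the continuum $X_M$ onto $J_M$.

Two points of $J$ are identified exactly when the closed interval between them
contains at most one point of $M$. Indeed, any two points of $J\cap M$ are
separated by a monotone continuous function in $M$. Conversely, each continuous
real-valued function in $M$ has small oscillation on the pieces of some finite
subdivision of $J$ by points of $M$. So, we may identify $J_M$ with $[0,1]$ in
such a way that the quotient map preserves order. Let $[t]$ be the fiber over
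$t$, a closed interval of $J$, and let
\[
T=\{t\in(0,1):[t]\text{ is nondegenerate}\}.
\]
Since $J$ has no nondegenerate metrizable interval, $T$ is dense in $[0,1]$.
The levels in $T$ have the following property.
\begin{enumerate}
\item[$(*)$] Let $P\in M$ be a compactum and let $g\colon J\times P\to J$ be a
continuous map in $M$. Suppose $g_M(u,p)=t\in T$, $u_n\to u$, and
$g_M(u_n,p)<t$ for all $n$. Then $g_M(u,p')\leq t$ for all $p'$ near $p$.
\end{enumerate}
To see this, suppose $p_n\to p$ and $g_M(u,p_n)>t$ for all $n$. Lift $u_n$ and
$p_n$ to $\tilde u_n\in J$ and $\tilde p_n\in P$. Choose cluster points
$\tilde u$ and $\tilde p$ of these sequences; they lie over $u$ and $p$. Then
$g(\tilde u_n,\tilde p)<\min[t]$ and $g(\tilde u,\tilde p_n)>\max[t]$ for all
$n$. Hence, $\max[t]\leq g(\tilde u,\tilde p)\leq\min[t]$, contrary to $t\in T$.
The same proof gives $(*)$ with the order reversed.

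From now on we work in $X_M$, keeping the names $\pi$ and $\rho$ for the induced
projections. We may apply $(*)$ to any map built from $\min$, $\max$, $\pi$,
$\rho$, $(k,x)\mapsto\pi_kx$, and $(k,x)\mapsto\rho_kx$, since such a map is
induced by the map in $M$ with the same formula. By elementarity, $\pi$ is still
nonconstant on some $\rho$-slice. Also by elementarity, it suffices to show that
$\rho$ is constant on the fibers of $\pi$ in $X_M$.

\smallskip\noindent\emph{The local picture.}
Call $x\in X_M$ \emph{active} if $\pi(x)\in T$ and $\pi$ is not constant on any
neighborhood of $x$ in its $\rho$-slice. Suppose $x$ is active, and set
$t=\pi(x)$ and $s=\rho(x)$. We claim that
\begin{enumerate}
\item[(a)] $\pi^{-1}\{t\}$ and $\rho^{-1}\{s\}$ coincide in a neighborhood of
$x$, and
\item[(b)] $\pi$ takes values both above and below $t$ on the $\rho$-slice
through $x$.
\end{enumerate}
Reversing the order on the range of $\pi$, of $\rho$, or of both, we may assume
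that
\begin{equation}\label{rises}
\text{there are }s_n<s\text{ with }s_n\to s\text{ and }\pi(\rho_{s_n}x)<t
\text{ for all }n.
\end{equation}
Apply $(*)$ at $(s,x)$ to $(u,y)\mapsto\pi(\rho_{\min(u,\rho(y))}y)$. We obtain
\begin{equation}\label{halfspace}
\rho(y)\leq s\ \Rightarrow\ \pi(y)\leq t\qquad\text{for all $y$ near $x$.}
\end{equation}
Therefore, $\rho(\pi_wx)>s$ for all $w>t$ near $t$. In particular, $0<s<1$.

Next, $s\in T$. Otherwise, $[s]$ is a single point $\tilde s$, and any lifts
$\tilde s_n$ of the $s_n$ converge to $\tilde s$. Then every $\tilde x\in X$
over $x$ is the limit of the points $\rho_{\tilde s_n}\tilde x$, so
$\pi(\tilde x)=\min[t]$ by \eqref{rises}. This is impossible, because
$\pi_{\max[t]}\tilde x$ also lies over $x$.

Now we show that
\begin{equation}\label{reverse}
\rho(\pi_vx)<s\qquad\text{for all $v<t$ near $t$.}
\end{equation}
For $v,w\in[0,1]$, set
\[
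a=\pi_wx,\qquad b=\rho_{\rho(x)}a,\qquad c=\pi_{\min(v,\pi(b))}b,\qquad
G(v,w)=\pi\bigl(\rho_{\max(\rho(a),\rho(c))}c\bigr).
\]
Treating $(x,w)$ as the parameter $p$, we may apply $(*)$ to $G$.
If $w>t$ is near $t$, then $\rho(a)>s$ and, by \eqref{halfspace},
$\pi(b)\leq t$. For $v=t$ we then have $c=b$, so $G(t,w)=\pi(a)=w>t$.
If $w=t$ and $v\leq t$, then $a=b=x$ and $c=\pi_vx$, so $G(v,t)=v$ whenever
$\rho(\pi_vx)\geq s$. In particular, $G(t,t)=t$. Thus, if \eqref{reverse}
failed, then $G$ would violate $(*)$ at $(t,t)$.

By \eqref{reverse}, statement \eqref{rises} holds with $(\pi,t)$ and $(\rho,s)$
exchanged. Since $s\in T$, so does \eqref{halfspace}. Hence, the sets
$\pi^{-1}[0,t]$ and $\rho^{-1}[0,s]$ coincide in an open neighborhood of $x$.
Their boundaries are $\pi^{-1}\{t\}$ and $\rho^{-1}\{s\}$, so (a) holds.
Moreover, $\pi(\rho_ux)>t$ for all $u>s$ near $s$, which together with
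\eqref{rises} gives (b).

\smallskip\noindent\emph{The global picture.}
Use $\rho$ to write $X_M=[0,1]\times Z$, where $Z$ is a continuum, and set
$\varphi_z(u)=\pi(u,z)$. Suppose $\varphi_z$ is nonconstant and $t\in T$ is in
its range. If $u$ is a boundary point of the proper closed subset
$\varphi_z^{-1}\{t\}$ of $[0,1]$, then $(u,z)$ is active, so $u$ is isolated in
$\varphi_z^{-1}\{t\}$ by (a). It follows that $\varphi_z^{-1}\{t\}$ contains no
nondegenerate interval. Hence, $(u,z)$ is active for every
$u\in\varphi_z^{-1}\{t\}$. By (b), $t$ is neither the maximum nor the minimum of
$\varphi_z$.

Let $d(z)=\max\varphi_z-\min\varphi_z$, and choose $z_0$ with $d(z_0)>0$. Let
$C$ be the component of $z_0$ in the closed set $\{z:d(z)\geq d(z_0)/2\}$. The
continuous functions $z\mapsto\max\varphi_z$ and $z\mapsto\min\varphi_z$ omit
the dense set $T$ on $C$, so they are constant on $C$. Therefore, $C$ misses the
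boundary of that closed set. By the boundary bumping theorem, the closed set is
all of $Z$. Thus, no $\varphi_z$ is constant.

Consequently, for each $t\in T$, every point of $\pi^{-1}\{t\}$ is active.
By (a), $\rho$ is locally constant on the continuum $\pi^{-1}\{t\}$, and so is
constant on it. Hence, $\rho(\pi_tx)=\rho(\pi_tx')$ for all $x,x'\in X_M$ and
$t\in T$. By continuity, the same holds for all $t\in[0,1]$, as required.
\end{proof}

\begin{theorem}\label{orderedfactor}
An ordered continuum $J$ is a factor of a homogeneous compactum if and only if
it is metrizable.
\end{theorem}
\begin{proof}
A metrizable ordered continuum is a point or an arc, so it is a factor of $Q$.
Suppose $J$ is not metrizable but is a factor of a homogeneous compactum $X$.
If $J$ has no nondegenerate metrizable interval, then $J$ is homogeneous by
Theorems~\ref{orderedprime} and~\ref{primefactor}. This is absurd, since its
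endpoints are not cut points and its other points are.

So, $J$ has a nondegenerate path component $P$. Path components of $J$ are
convex, and their closed subintervals are metrizable, so $P\neq J$. By symmetry,
we may assume that some point of $J$ lies above $P$. Let $a=\sup P$. Let $S$ be
the closed set of all points of $J$ that are fixed throughout every homotopy
$H\colon J\times[0,1]\to J$ with $H_0=\mathrm{id}$.

We check that $a\in S$. Each $H_r$ maps every path component into itself.
In particular, $H_r[P]\subseteq P$, so $H_r(a)\leq a$. If $a\notin P$, then $a$
is the least point of its path component, so $H_r(a)\geq a$. If $a\in P$, then
$a$ is a limit of points above $P$. These stay above $P$, so again
$H_r(a)\geq a$.

Let $P^\circ$ be $P$ with its endpoints, if any, removed. Any two points
$k,k'\in P^\circ$ lie in the interior of a metrizable interval, so some homotopy
$H$ satisfies $H_0=\mathrm{id}$ and $H_1(k)=k'$. In particular,
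$P^\circ\cap S=\varnothing$. Fix $k\in P^\circ$. We verify the hypothesis of
Lemma~\ref{walllemma} for the set of all projections of $X$ onto $J$.

Suppose $\rho(x)=k$ and $\pi(x)\in S$. Given $k'$ and $H$ as above, set
$G_r(y)=\rho_{H_r(\rho(y))}y$. Then $(u,r)\mapsto\pi(G_r(\pi_ux))$ is a homotopy
of $J$ that starts at the identity, so it fixes $\pi(x)$. Hence,
$\pi(\rho_{k'}x)=\pi(x)$. Letting $k'$ tend to $a$, we get
$\pi(\rho_ax)=\pi(x)\in S$. Also, $\rho(\rho_ax)=a\in S$. Since the point
$\rho_ax$ does not depend on $\pi$, Lemma~\ref{walllemma} applies, and $X$ is
not homogeneous.
\end{proof}

This proves part (2) of the Main Theorem. By Lemma~\ref{components}, we can say
a little more.

\begin{corollary}
If a linearly ordered compactum is a factor of a homogeneous compactum, then all
its components are metrizable.
\end{corollary}

\begin{example}
For no ordinal $\alpha\geq 2$ is the lexicographic power $[0,1]^\alpha$ a factor
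of a homogeneous compactum, although it is first countable when $\alpha$ is
countable. No Suslin continuum is such a factor either.
\end{example}

For one ordered continuum, we can replace projections with arbitrary open maps.
The \emph{long segment} $L$ is obtained from $\oml+1$ by inserting a real
interval between each countable ordinal and its successor.

\begin{theorem}\label{openimage}
No homogeneous compactum has a continuous open map onto $L$.
\end{theorem}
\begin{proof}
Let $X$ be a compactum, and suppose the set $\mcG$ of continuous open
surjections from $X$ to $L$ is nonempty. We apply Lemma~\ref{walllemma} with
$S=\{\oml\}$ and $k=0$. Suppose $g\in\mcG$, $g(x)=0$, $\mcF\subseteq\mcG$ is
finite, and $f(x)=\oml$ for all $f\in\mcF$. We may assume $\mcF$ is nonempty.
Define $\psi\colon L\to L$ by
\[
\psi(t)=\max\Bigl\{\min_{f\in\mcF}f(y):g(y)=t\Bigr\}.
\]
Since $g$ is open and closed, its fibers vary continuously in the Vietoris
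topology, so $\psi$ is continuous. Also, $\psi(0)=\oml$. For each $t<\oml$, the
image of the arc $[0,t]$ under $\psi$ is a metrizable subcontinuum of $L$
containing $\oml$, and the only such subcontinuum is $\{\oml\}$. By continuity,
$\psi(\oml)=\oml$. This means that some point is sent to $\oml$ by every member
of $\mcF\cup\{g\}$.
\end{proof}

We have not been able to remove openness, even for connected domains.

\begin{question}\label{imagequestion}
Is every continuum a continuous image of a homogeneous continuum?
In particular, is $L$?
\end{question}

\section{Wild points}\label{wild}

Products of Menger curves are known to have very few
autohomeomorphisms~\cite{kkt,phelps}, and points of a one-dimensional space near
which there are arbitrarily small loops are known to resist
homotopies~\cite{cannonconner}. We use the same phenomenon, in a form that
allows the other factor to be any continuum.

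Write $H^i$ for \v Cech cohomology with rational coefficients. We need three
standard facts about compacta (see~\cite{bredon}).
\begin{itemize}
\item The K\"unneth formula $H^*(A\times B)\cong H^*(A)\otimes H^*(B)$ holds.
\item Consequently, if $B$ is connected and $f\colon A\times B\to K$ is
continuous, then the maps $f(\cdot,b)$ all induce the same homomorphism in
cohomology.
\item If $\dim K\leq n$ and $C\subseteq K$ is closed, then the restriction
$H^n(K)\to H^n(C)$ is onto.
\end{itemize}

\begin{definition} Fix $n\geq 1$. Given compacta $X$ and $K$,
\begin{itemize}
\item a \emph{probe} in $X$ is a continuous map $\sigma\colon P\to X$, where $P$
is a continuum and $H^i(P)=0$ for $0<i<n$;
\item $\sigma$ is \emph{essential} if $\sigma^*\colon H^n(X)\to H^n(P)$ is
nonzero;
\item for continuous $f\colon X\to K$, $W(f)$ is the set of $x\in X$ such that
every neighborhood of $x$ contains the range of a probe $\sigma$ for which
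$f\circ\sigma$ is essential;
\item $W(K)=W(\mathrm{id}_K)$, and the points of $W(K)$ are called
\emph{$n$-wild}.
\end{itemize}
\end{definition}

For example, every map from the $n$-sphere is a probe, and if $n=1$, then so is
every map from a continuum. The set $W(f)$ is closed. If $\pi\colon X\to K$ is a
projection, then $W(\pi)=\pi^{-1}[W(K)]$, because probes can be pushed down by
$\pi$ and lifted along slices.

\begin{lemma}\label{splitting}
Let $A$ and $B$ be continua and let $f\colon A\times B\to K$ be continuous.
Then $A_f=W(f(\cdot,b))$ does not depend on $b$, $B_f=W(f(a,\cdot))$ does not
depend on $a$, and the following hold.
\begin{enumerate}
\item $A_f\subseteq W(A)$ and $B_f\subseteq W(B)$.
\item $W(f)=(A_f\times B)\cup(A\times B_f)$.
\item If $\dim K\leq n$, then $f(a,\cdot)$ is constant for each $a\in A_f$, and
$f(\cdot,b)$ is constant for each $b\in B_f$.
\end{enumerate}
\end{lemma}
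\begin{proof}
The independence claims follow from the second fact above. Part (1) and the
inclusion $\supseteq$ in (2) are immediate. For the other inclusion, suppose
$a\notin A_f$ and $b\notin B_f$, as witnessed by neighborhoods $U$ and $V$.
Let $(\alpha,\beta)\colon P\to U\times V$ be a probe and let $u\in H^n(K)$.
The pullback of $u$ along $f\circ(\alpha\times\beta)$ vanishes on
$P\times\{p\}$ and on $\{p\}\times P$ for each $p\in P$. By the K\"unneth
formula and the definition of a probe, $H^n(P\times P)$ is the direct sum of
$H^n(P)\otimes H^0(P)$ and $H^0(P)\otimes H^n(P)$, so this pullback is zero.
Restricting to the diagonal shows that $f\circ(\alpha,\beta)$ is inessential.
Hence, $(a,b)\notin W(f)$.

For (3), suppose $a\in A_f$ and $f(a,b)\neq f(a,b')$. Choose a probe $\alpha$ so
near $a$ that $\sigma=f(\alpha(\cdot),b)$ and $\tau=f(\alpha(\cdot),b')$ have
disjoint ranges $C$ and $D$, and such that $\sigma^*u\neq 0$ for some
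$u\in H^n(K)$. Since $\dim K\leq n$, there is $v\in H^n(K)$ that agrees with $u$
on $C$ and vanishes on $D$. Then $\sigma^*v\neq 0=\tau^*v$, although
$\sigma^*=\tau^*$. This is a contradiction. The argument for $B_f$ is symmetric.
\end{proof}

\begin{theorem}\label{wildfactor}
Suppose a continuum $K$ has an $n$-wild point and is a factor of a homogeneous
compactum. Then every point of $K$ is $n$-wild. If also $\dim K\leq n$, then $K$
is homogeneous.
\end{theorem}
\begin{proof}
By Lemma~\ref{components}, $K$ is a factor of a homogeneous continuum $X$.
Choose $a\in W(K)$, and suppose there is $k\in K\setminus W(K)$. We verify the
hypothesis of Lemma~\ref{walllemma} with $S=W(K)$, for the set of all
projections of $X$ onto $K$.

Let $\rho(x)=k$ and $\pi(x)\in W(K)$. Use $\rho$ to write $X=K\times Z$ and
$x=(k,z)$. By Lemma~\ref{splitting},
\[
\pi^{-1}[W(K)]=W(\pi)=(K_\pi\times Z)\cup(K\times Z_\pi),
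\qquad K_\pi\subseteq W(K).
\]
Since $k\notin W(K)$, we have $z\in Z_\pi$. Therefore, $\pi(\rho_ax)\in W(K)$.
Also, $\rho(\rho_ax)=a\in W(K)$, and $\rho_ax$ does not depend on $\pi$.
By Lemma~\ref{walllemma}, $X$ is not homogeneous. This contradiction shows that
$W(K)=K$.

Now suppose $\dim K\leq n$. Let $\pi$ and $\rho$ be projections of any continuum
onto $K$, and use $\rho$ to write that continuum as $K\times Z$. Then
$W(\pi)=K\times Z$, so $K_\pi=K$ or $Z_\pi=Z$ by Lemma~\ref{splitting}(2).
By Lemma~\ref{splitting}(3), $\pi$ is constant on the fibers of $\rho$ in the
first case, and on the $\rho$-slices in the second. Since $K$ has an essential
probe, it is nondegenerate. So, $K$ is prime by Lemma~\ref{primetest}, and
homogeneous by Theorem~\ref{primefactor}.
\end{proof}

A \emph{Peano continuum} is a locally connected metrizable continuum. It is a
\emph{local dendrite} if each of its points has a neighborhood containing no
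simple closed curve. Local dendrites are ANRs~\cite{borsuk}. If $K$ is a compact
connected metrizable ANR, then $K\times Q$ is a connected Hilbert cube manifold
by Edwards' theorem, and is therefore homogeneous (see~\cite{chapman}).
Anderson~\cite{anderson1,anderson2} proved that the homogeneous one-dimensional
Peano continua are exactly the circle and the Menger curve.

\begin{corollary}\label{curves}
A one-dimensional Peano continuum $K$ is a factor of a homogeneous compactum if
and only if it is a local dendrite or the Menger curve.
\end{corollary}
\begin{proof}
Sufficiency follows from the results just quoted. For necessity, suppose $K$ is
such a factor but not a local dendrite. Then every neighborhood of some point
$p$ contains a simple closed curve $C$. Since $\dim K=1$, the restriction
$H^1(K)\to H^1(C)$ is onto, so $p$ is $1$-wild. By Theorem~\ref{wildfactor},
$K$ is homogeneous. The circle is a local dendrite, so $K$ is the Menger curve.
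\end{proof}

\begin{corollary}\label{planar}
A Peano continuum $K\subseteq\mathbb{C}$ is a factor of a homogeneous compactum
if and only if it is an ANR.
\end{corollary}
\begin{proof}
Only necessity remains. A planar Peano continuum with finitely many
complementary domains is an ANR~\cite{borsuk}. So, suppose $K$ is such a factor
and has distinct bounded complementary domains $D_0,D_1,\ldots$. Their
boundaries are subcontinua of $K$, and their diameters tend to
zero~\cite[Chapter VI]{whyburn}. Choose $z_i\in D_i$. The map
$z\mapsto(z-z_i)/|z-z_i|$ from $K$ to the circle is not null-homotopic on the
boundary of $D_i$, by Borsuk's separation criterion. First integral \v Cech
cohomology groups are torsion-free, so the inclusion of that boundary in $K$ is
an essential probe for $n=1$. Hence, every cluster point of $(z_i:i<\om)$ is a
$1$-wild point of $K$.

By Theorem~\ref{wildfactor}, every point of $K$ is $1$-wild. A point with a
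contractible neighborhood is not $1$-wild, so $K$ has empty interior in the
plane, and therefore $\dim K=1$. By Theorem~\ref{wildfactor} again, $K$ is
homogeneous. But the circle has no $1$-wild points and the Menger curve is not
planar, so we have a contradiction.
\end{proof}

This completes the proof of the Main Theorem.

\begin{example}
The Sierpi\'nski carpet, the Sierpi\'nski triangle, and the Hawaiian earring are
not factors of homogeneous compacta. By Theorem~\ref{wildfactor}, neither is the
one-point union of a null sequence of $n$-spheres, for any $n\geq 1$.
\end{example}

\begin{remark}
Every one-dimensional Peano continuum is a retract of the Menger curve, because
it embeds in the Menger curve and is an absolute extensor for one-dimensional
metrizable spaces. So, Corollary~\ref{curves} supplies many retracts of
homogeneous compacta that are not factors of homogeneous compacta.
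\end{remark}

\begin{question}
Is every Peano continuum a retract of a homogeneous compactum?
\end{question}

In every case of the Main Theorem, nonmetrizable cofactors turned out to be of
no help. We do not know whether this is a general phenomenon.

\begin{question}
If a metrizable continuum is a factor of a homogeneous compactum, must it be a
factor of a homogeneous metrizable continuum?
\end{question}

\end{document}
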